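# A short proof of the complementation theorem for minimally t-imperfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Wang proved that the complement of a minimally t-imperfect graph is minimally t-imperfect if and only if the graph is (3,3)-partitionable. Their proof uses the strong perfect graph theorem and a long case analysis of graphs on eight, nine and ten vertices. We replace both by one explicit convex combination and one dimension count. The same argument shows that every (3,3)-partitionable graph is minimally t-imperfect, without using the list of these graphs.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four; we identify it with its vertex set. The wheel $W_5$ is a 5-hole together with a vertex adjacent to all of it. We write $\alpha(G)$ for the largest size of a stable set, $\chi^S$ for the incidence vector of $S$, and $x(S)=\sum_{v\in S}x(v)$.

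For a graph $G=(V,E)$, let $\mathrm{STAB}(G)$ be the convex hull of the incidence vectors of its stable sets. It is contained in the polytope $P(G)\subseteq\mathbb R^V$ defined by

$$
\begin{aligned}
x&\ge 0,\\
x(K)&\le 1 &&\text{for every clique } K \text{ with } |K|\le 3,\\
x(C)&\le (|C|-1)/2 &&\text{for every odd hole } C.
\end{aligned}
$$

Following Chvátal [4], $G$ is *t-perfect* if $P(G)=\mathrm{STAB}(G)$.

If the neighbourhood of a vertex $v$ is stable, the *t-contraction* at $v$ merges $v$ and its neighbours into one vertex. A *t-minor* is obtained by a sequence of vertex deletions and t-contractions; it is *proper* if it has fewer vertices. A graph is *minimally t-imperfect* if it is not t-perfect but all its proper t-minors are.

A graph $G$ is *(3,3)-partitionable* if it has ten vertices and, for every vertex $v$, the graph $G-v$ can be partitioned into three stable triples and also into three triangles.

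**Theorem.** *A graph $G$ and its complement $\overline G$ are both minimally t-imperfect if and only if $G$ is (3,3)-partitionable.*

### Previous work

The (3,3)-partitionable graphs go back to Chvátal, Graham, Perold and Whitesides [5]. There are ten of them, forming five complementary pairs (see [3, Figure 2]). Bruhn and Stein [2] showed that eight are minimally t-imperfect. The result for the other two is attributed to Bruhn and is verified in the appendix of [3].

The Theorem is the main result of Cao and Wang [3, Theorem 1], and I know of no proof other than theirs. They find a 5-hole by the strong perfect graph theorem and determine how the other vertices attach to it. They then work through the possible edges among those vertices, separately for each order up to ten. Along the way they check the t-perfection of more than thirty individual graphs.

### What is new

The contribution is the proof. Both directions follow from a single statement, Proposition 3, which is proved in two steps.

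1. In the graphs concerned, any point of $P(G)$ at which a 5-hole inequality is tight lies in $\mathrm{STAB}(G)$.
2. A fractional extreme point is therefore determined by clique inequalities alone, and counting these cliques yields the required partitions.

The proof uses no enumeration of graphs, no computation and no theorem on perfect graphs. It also characterizes the graphs that are t-perfect together with their complements (Corollary 5).

Three ideas are borrowed, and each is proved here in full.

- Lemma 1 and the bound $|U_i|\le1$ in Lemma 2 are the opening observations of [3].
- The dimension count is modelled on Lehman's argument for minimally nonideal matrices [10, 12]. See [8] for its relation to imperfect graphs, and [13] for an earlier use of Lehman's theorem in t-perfection.
- The matrix identity in Lemma 4 is classical [1, 11]; we derive it as in Gasparian [7].

Besides elementary convexity, we use only two standard facts.

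- **(F1)** Every t-minor of a t-perfect graph is t-perfect [9].
- **(F2)** Bipartite graphs are t-perfect, and so is an odd cycle together with any number of isolated vertices (see, for example, [6]).

## 2. Tame graphs

Call a graph $G$ *tame* if

- **(T1)** it has no clique and no stable set of size four;
- **(T2)** neither $G$ nor $\overline G$ has a 7-hole;
- **(T3)** for every 5-hole $C$, every vertex outside $C$ has two adjacent neighbours in $C$ and two nonadjacent non-neighbours in $C$.

Induced subgraphs of tame graphs are tame. So are their complements, since a 5-hole of $G$ is also a 5-hole of $\overline G$, and complementation exchanges the two halves of (T3). By (T1) and (T2), every odd hole of a tame graph has length five.

The constant vector $\frac13\mathbf 1$ lies in $P(G)$ for every graph $G$. Hence

$$
|V(G)|\le 3\alpha(G)\quad\text{if } G \text{ is t-perfect.}\tag{1}
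$$

Thus $K_4$ and $\overline{C_7}$ are not t-perfect. Neither is $W_5$: if the hub has weight 2 and the other vertices have weight 1, then every stable set has weight at most 2, whereas $\frac13\mathbf 1$ has weight $7/3$.

**Lemma 1.** *If none of $K_4$, $W_5$, $\overline{C_7}$ is a t-minor of $G$ or of $\overline G$, then $G$ is tame.*

*Proof.* Conditions (T1) and (T2) are immediate. By complementation it suffices to prove the second half of (T3).

Suppose that the non-neighbours of $u$ on a 5-hole $C=v_0v_1v_2v_3v_4$ are pairwise adjacent. There is at least one, since $C\cup\{u\}$ does not induce $W_5$. So we may assume that they form the set $\{v_1\}$ or $\{v_1,v_2\}$. In $G[C\cup\{u\}]$, the t-contraction at $v_1$ merges $v_0,v_1,v_2$ into a vertex adjacent to all of the triangle $uv_3v_4$. This gives $K_4$, a contradiction. ∎

**Lemma 2.** *Let $G$ be tame and let $x\in P(G)$. If $x(C)=2$ for some 5-hole $C$, then $x\in\mathrm{STAB}(G)$.*

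*Proof.* Write $C=v_0v_1v_2v_3v_4$, with indices modulo 5. Let $U_i$ be the set of common neighbours of $v_{i+2}$ and $v_{i+3}$. By (T3), the sets $U_i$ cover $V\setminus C$, and no vertex of $U_i$ is adjacent to $v_{i-1}$ or $v_{i+1}$.

Two vertices of $U_i$ would form either a clique with $v_{i+2},v_{i+3}$ or a stable set with $v_{i-1},v_{i+1}$, contrary to (T1). So $|U_i|\le1$. Put

$$
S_i=U_i\cup\{v_{i-1},v_{i+1}\},\qquad \lambda_i=1-x(v_{i+2})-x(v_{i+3}).
$$

Each $S_i$ is stable, each $\lambda_i$ is nonnegative, and $\sum_i\lambda_i=5-2x(C)=1$. Hence $y=\sum_i\lambda_i\chi^{S_i}$ lies in $\mathrm{STAB}(G)$. On $C$ we have

$$
y(v_i)=\lambda_{i-1}+\lambda_{i+1}=2-x(C\setminus\{v_i\})=x(v_i).
$$

For $u\in U_i$, the inequality of the triangle $uv_{i+2}v_{i+3}$ gives $x(u)\le\lambda_i\le y(u)$. Thus $0\le x\le y$. Since subsets of stable sets are stable, $x\in\mathrm{STAB}(G)$. ∎

## 3. The dimension count

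Call a graph *critical* if it is not t-perfect but all its proper induced subgraphs are. Every minimally t-imperfect graph is critical, and every graph that is not t-perfect has a critical induced subgraph.

**Proposition 3.** *A tame critical graph $G$ has ten vertices, and for every vertex $v$ the graph $G-v$ can be partitioned into three stable triples.*

*Proof.* Let $n=|V|$ and $\alpha=\alpha(G)$. Choose an extreme point $x$ of $P(G)$ outside $\mathrm{STAB}(G)$. For each vertex $v$, the restriction of $x$ to $V\setminus\{v\}$ lies in $P(G-v)=\mathrm{STAB}(G-v)$. In particular $x(v)>0$, as otherwise $x\in\mathrm{STAB}(G)$.

By Lemma 2, no odd-hole inequality is tight at $x$. So only clique inequalities are tight. As $x$ is extreme, there are cliques $Q_1,\dots,Q_n$ with linearly independent incidence vectors such that $x$ is the unique solution of

$$
z(Q_i)=1\qquad(i=1,\dots,n).\tag{2}
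$$

Let $d(v)$ be the number of these cliques that contain $v$.

Fix a vertex $v$. By Carathéodory's theorem we can write

$$
x|_{V\setminus\{v\}}=\sum_{j=1}^m\mu_j\chi^{S_j},\qquad \mu_j>0,\qquad\sum_{j=1}^m\mu_j=1,
$$

where $S_1,\dots,S_m$ are stable sets of $G-v$ with affinely independent incidence vectors. These sets cover $V\setminus\{v\}$, because $x$ is positive. We claim that

$$
3\le m\le d(v).\tag{3}
$$

*Upper bound.* If $v\notin Q_i$, then $\sum_j\mu_j|S_j\cap Q_i|=x(Q_i)=1$. A stable set meets a clique at most once, so $|S_j\cap Q_i|=1$ for every $j$. Thus the $m$ affinely independent points $\chi^{S_j}\in\mathbb R^{V\setminus\{v\}}$ all satisfy the same $n-d(v)$ independent linear equations. Therefore $m-1\le(n-1)-(n-d(v))$, that is, $m\le d(v)$.

*Lower bound.* By (F2), $G$ is not bipartite, so it has an induced cycle $C$ of odd length $2k+1$. Each $S_j$ contains at most $k$ vertices of $C$, and together they cover $C\setminus\{v\}$. If $m\le2$, this forces $v\in C$ and $|S_j\cap C|=k$ for every $j$. Then $x(C)=k+x(v)>k$, contrary to $x\in P(G)$. This proves (3).

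Summing over all vertices gives

$$
3n\le\sum_{v\in V}d(v)=\sum_{i=1}^n|Q_i|\le3n.
$$

So equality holds throughout (3) for every $v$. In particular, every $G-v$ is covered by three stable sets, and hence $n-1\le3\alpha$.

Since $d(v)=3$ for all $v$, a maximum stable set $S$ meets exactly $3\alpha$ of the cliques $Q_i$. It cannot meet all $n$ of them, for then $\chi^S$ would solve (2) and so equal $x$. Hence $3\alpha\le n-1$, and so

$$
n=3\alpha+1.
$$

By (T1), $\alpha\le 3$, and $\alpha\neq1$ because $G\ne K_4$. If $\alpha=2$, then $\overline G$ is a triangle-free tame graph on seven vertices. It has no 5-hole by (T3), so it is bipartite. It then has a stable set of size four, contrary to (T1).

Thus $\alpha=3$ and $n=10$. Three stable sets covering the nine vertices of $G-v$ must therefore be disjoint triples. ∎

## 4. Partitionable graphs are tame

**Lemma 4.** *Every (3,3)-partitionable graph $G$ is tame.*

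*Proof.* Every $G-v$ is 3-colourable, so $G$ has no clique of size four. Every $G-v$ is covered by three triangles, each meeting a hole in at most two vertices, so $G$ has no 7-hole. As $\overline G$ is also (3,3)-partitionable, it remains only to prove the first half of (T3).

Take a stable triple, and for each of its three vertices $v$ take a partition of $G-v$ into stable triples. Together these form a list $S_1,\dots,S_{10}$ of stable triples covering every vertex exactly three times.

For each $i$ there is a triangle $T_i$ disjoint from $S_i$: for any $v\in S_i$, one of the three triangles partitioning $G-v$ misses the other two vertices of $S_i$. Now $\sum_j|S_j\cap T_i|=9$ and each term is at most 1, so $|S_j\cap T_i|=1$ for all $j\ne i$.

Let $A$ and $B$ be the $10\times10$ matrices with rows $\chi^{S_i}$ and $\chi^{T_i}$, respectively, and let $J$ be the all-ones matrix. We have shown that $AB^{\mathsf T}=J-I$, so $A$ is invertible. All row and column sums of $A$ equal 3, so $A$ commutes with $J$. Hence

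$$
B^{\mathsf T}A=A^{-1}(J-I)A=J-I,\qquad B^{\mathsf T}\mathbf 1=\tfrac13B^{\mathsf T}A\mathbf 1=3\cdot\mathbf 1.
$$

Let $C$ be a 5-hole and put

$$
c=\chi^C,\qquad s=2\cdot\mathbf 1-Ac,\qquad t=2\cdot\mathbf 1-Bc.
$$

The entries $s_i=2-|S_i\cap C|$ and $t_i=2-|T_i\cap C|$ are nonnegative, and $\mathbf 1^{\mathsf T}s=20-15=5$. We compute

$$
B^{\mathsf T}s=6\cdot\mathbf 1-(J-I)c=\mathbf 1+c,
\qquad
t^{\mathsf T}s=2\cdot 5-c^{\mathsf T}(\mathbf 1+c)=0.
$$

Let $u\notin C$. By the first identity, $u$ lies in some $T_i$ with $s_i>0$. By the second, $t_i=0$. So the other two vertices of $T_i$ are adjacent neighbours of $u$ in $C$. ∎

## 5. Proof of the Theorem

Suppose that $G$ and $\overline G$ are both minimally t-imperfect. The graphs $K_4$, $W_5$, $\overline{C_7}$ are not t-perfect, so none is a proper t-minor of $G$ or $\overline G$. Their complements are t-perfect by (F2), so none is equal to $G$ or $\overline G$ either. By Lemma 1, $G$ and $\overline G$ are tame. Proposition 3, applied to both, says that $G$ is (3,3)-partitionable.

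Conversely, let $G$ be (3,3)-partitionable. By Lemma 4 it is tame, and by (1) it is not t-perfect. Any critical induced subgraph of $G$ is tame, so it has ten vertices by Proposition 3. Hence $G$ itself is critical.

Every vertex of $G$ lies in a triangle, so $G$ admits no t-contraction. Every proper t-minor of $G$ is therefore a t-minor of some $G-v$, and is t-perfect by (F1). Thus $G$ is minimally t-imperfect. The same holds for $\overline G$, which is also (3,3)-partitionable. ∎

**Corollary 5.** *A graph and its complement are both t-perfect if and only if the graph is tame and has at most nine vertices.*

*Proof.* Necessity follows from (F1), Lemma 1 and (1). For sufficiency, Proposition 3 shows that neither the graph nor its complement has a critical induced subgraph. ∎

## References

1. R. G. Bland, H.-C. Huang and L. E. Trotter, Jr., Graphical properties related to minimal imperfection, *Discrete Math.* 27 (1979), 11–22.
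2. H. Bruhn and M. Stein, t-perfection is always strong for claw-free graphs, *SIAM J. Discrete Math.* 24 (2010), 770–781.
3. Y. Cao and S. Wang, Complementation in t-perfect graphs, arXiv:2104.14935 (2021).
4. V. Chvátal, On certain polytopes associated with graphs, *J. Combin. Theory Ser. B* 18 (1975), 138–154.
5. V. Chvátal, R. L. Graham, A. F. Perold and S. H. Whitesides, Combinatorial designs related to the strong perfect graph conjecture, *Discrete Math.* 26 (1979), 83–92.
6. J. Fonlupt and J.-P. Uhry, Transformations which preserve perfectness and h-perfectness of graphs, *Ann. Discrete Math.* 16 (1982), 83–95.
7. G. S. Gasparian, Minimal imperfect graphs: a simple approach, *Combinatorica* 16 (1996), 209–212.
8. G. Gasparyan, M. Preissmann and A. Sebő, Imperfect and nonideal clutters: a common approach, *Combinatorica* 23 (2003), 283–302.
9. A. M. H. Gerards and F. B. Shepherd, The graphs with all subgraphs t-perfect, *SIAM J. Discrete Math.* 11 (1998), 524–545.
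10. A. Lehman, The width-length inequality and degenerate projective planes, in *Polyhedral Combinatorics*, DIMACS Series 1, AMS, 1990, 101–105.
11. M. W. Padberg, Perfect zero-one matrices, *Math. Programming* 6 (1974), 180–196.
12. P. D. Seymour, On Lehman's width-length characterization, in *Polyhedral Combinatorics*, DIMACS Series 1, AMS, 1990, 107–117.
13. F. B. Shepherd, Applying Lehman's theorems to packing problems, *Math. Programming* 71 (1995), 353–367.
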